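\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*}
\usepackage{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Id}{\operatorname{Id}}

\title{Differentiable elements and completeness of half-Lie groups: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An element of a Banach half-Lie group is called $C^k$ if left translation by it is a $C^k$ diffeomorphism. Bauer, Harms, and Michor showed that, given a right-invariant local addition, these elements again form a Banach half-Lie group. We derive their theorem in full from the chain rule and one application of Baire's theorem, without spaces of mappings or explicit estimates. The argument also makes the $C^k$ points of any action preserving a local addition into a manifold. In addition, we shorten the proof of their Hopf--Rinow theorem for strong metrics and drop its regularity hypothesis.
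\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When Ebin and Marsden \cite{EM} gave an analytic foundation to Arnold's description of ideal fluids \cite{Arnold}, they worked with diffeomorphisms of finite regularity. This makes Banach space calculus available, at the price that composition is smooth in only one of its two arguments. The loss is partly recovered on subgroups: a diffeomorphism with $k$ additional derivatives acts by a $C^k$ left translation.

Half-Lie groups, so named in \cite{KMR}, axiomatize this situation. Differentiable vectors in representations of Banach Lie groups were studied by Neeb \cite{Neeb}, and the associated semidirect products by Marquis and Neeb \cite{MN}. The general theory is due to Bauer, Harms, and Michor \cite{BHM}; related developments include \cite{PT,MR,BM}. The first main result of \cite{BHM} says that the $C^k$ elements of a Banach half-Lie group $G$ with right-invariant local addition form a group $G^k$ of the same kind. Its proof, the only one known to us, takes about ten pages and goes through a calculus of right-invariant $C^k$ diffeomorphisms of $G$. The second main result is a Hopf--Rinow theorem, which has no counterpart for general Hilbert manifolds \cite{Atkin}.

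Our main purpose is a short proof of the first result. The contents are as follows:
\begin{itemize}
\item {\bf Differentiable elements:} Theorem~\ref{thm:main} is \cite[Theorem~3.4]{BHM}, with all five assertions and under the same hypotheses. The proof rests on one observation. A local addition on $G$ induces a local addition on the Banach manifold of $k$-jets at the identity, and in the resulting charts the jets of left translations form a linear subspace. Baire's theorem shows that this subspace is closed. The entire proof is in Sections~\ref{sec:jets} and~\ref{sec:orbits} and uses no result of \cite{BHM}.

\item {\bf Completeness:} In Section~\ref{sec:riemann} we prove the five listed statements of the Hopf--Rinow theorem \cite[Theorem~7.7]{BHM}, without assuming $L^2$-regularity. That theorem ends with a supplement on the geodesic completeness of $G^k$, which we obtain only in part. We prove it for the manifold of all elements whose left translation is $C^k$, and show that it holds for the open subset $G^k$ exactly when this subset is closed. Remark~\ref{rem:gap} explains why we cannot follow the original argument at this point.
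\end{itemize}

\subsection*{Notations and conventions}
As in \cite{BHM}, we write $xy=\mu_x(y)=\mu^y(x)$, and $e$ is the identity. Manifolds are Hausdorff and modeled on Banach spaces, which may depend on the component. Differentiability is meant in the sense of Fr\'echet, $\mathbb N$ contains $0$, and $\pi$ is the projection of a tangent bundle. A \emph{submanifold} is a subset which, in suitable charts around its points, is given by a closed linear subspace; no complement is required. A map into a submanifold is $C^\ell$ if and only if it is $C^\ell$ into the ambient manifold, because limits of difference quotients stay in a closed subspace.

\section{Half-Lie groups and their actions}

\begin{definition}[Half-Lie groups]
A \emph{Banach half-Lie group} is a topological group with a smooth Banach manifold structure, inducing its topology, for which every right translation is smooth.
\end{definition}

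The standard examples are the groups of $C^r$ diffeomorphisms of a closed manifold, $r\geq1$, and their Sobolev analogues. From now on, $G$ is a Banach half-Lie group. It pays to treat the actions of $G$ on itself and on $TG$ at the same time.

\begin{definition}[$G$-manifolds]
A \emph{$G$-manifold} is a manifold $M$ with a right action of $G$ such that $r^y:m\mapsto my$ is smooth for each $y\in G$. The \emph{orbit map} of $m\in M$ is
\[
o_m:G\to M,\qquad o_m(y)=my.
\]
\end{definition}

Products and invariant open subsets of $G$-manifolds are $G$-manifolds, and so is $TM$ with the action $vy=Tr^y(v)$. For $M=G$, the orbit map of $x\in G$ is $\mu_x$, and the orbit map of $X\in T_eG$ is the right-invariant vector field $R_X:y\mapsto T_e\mu^y(X)$.

\begin{definition}[Local additions]
A \emph{local addition} on a manifold $M$ is a smooth map $\tau:V\to M$ on an open neighborhood $V\subseteq TM$ of the zero section, such that $\tau(0_m)=m$ for all $m$ and
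\[
\Phi=(\pi,\tau):V\to W
\]
is a diffeomorphism onto an open set $W\subseteq M\times M$. On a $G$-manifold, $\tau$ is called \emph{right-invariant} if $V$ is invariant and $\tau$ is equivariant.
\end{definition}

In particular, the inverse of $\tau|_{V\cap T_mM}$ is a chart of $M$ around $m$.

\section{Differentiable elements and differentiable points}

\begin{definition}[Differentiable points and elements]
For a $G$-manifold $M$ and $k\in\mathbb N$, let $M^{(k)}$ be the set of $m\in M$ whose orbit map is $C^k$. The group of \emph{$C^k$ elements} of $G$ is
\[
G^k=\{x\in G:\mu_x\text{ and }\mu_x^{-1}\text{ are }C^k\}\subseteq G^{(k)}.
\]
\end{definition}

We can now state the main theorem.

\begin{theorem}[Differentiable elements {\cite[Theorem~3.4]{BHM}}]\label{thm:main}
Let $G$ be a Banach half-Lie group with a right-invariant local addition $\tau$, and let $k\in\mathbb N$. Then:
\begin{enumerate}[(a)]
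\item $G^k$ is a Banach half-Lie group.
\item $T_eG^k=\{X\in T_eG: R_X\text{ is }C^k\}$, via the tangent map of the inclusion.
\item The inclusion of $G^k$ in $G$ is smooth.
\item $G^{k+\ell}\subseteq(G^k)^\ell$ for all $\ell\in\mathbb N$.
\item $\tau$ restricts to a smooth right-invariant local addition on $G^k$.
\end{enumerate}
\end{theorem}

The manifold structure comes from the following more general statement. Here $JM$ is the manifold of $k$-jets at $e$ of maps from $G$ to $M$, which is recalled in Section~\ref{sec:jets}, and
\[
j:M^{(k)}\to JM,\qquad j(m)=j^k_eo_m.
\]
The map $j$ is injective because the target of $j(m)$ is $m$.

\begin{proposition}[Differentiable points]\label{prop:points}
Let $M$ be a $G$-manifold with a right-invariant local addition $\tau:V\to M$. Then $j$ identifies $M^{(k)}$ with a submanifold of $JM$, whose tangent bundle is
\[
j\big((TM)^{(k)}\big)\subseteq JTM=TJM.
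\]
The inclusion $M^{(k)}\to M$ is smooth, its tangent map is the inclusion $(TM)^{(k)}\to TM$, and $\tau$ restricts to a local addition $V^{(k)}\to M^{(k)}$.
\end{proposition}

Both results are proven in Section~\ref{sec:orbits}.

\begin{remark}[Relation to earlier work]
Topologizing differentiable vectors by derivatives of orbit maps at $e$ goes back at least to \cite[Sections~4--5]{Neeb}. The jet norm on invariant vector fields, the charts built from $\tau$, the embedding of $G^k$ into a jet manifold, and its use for part~(d) all occur in \cite[Section~10]{BHM}, and our manifold structure on $G^k$ is theirs. Proposition~\ref{prop:points} follows the pattern of the classical proof that fixed point sets of isometries are submanifolds \cite{Kobayashi}.

The simplification has three sources. First, the jet embedding is used as the definition of the manifold structure. This removes the verification of chart changes, the compact-open topologies, and the calculus of composition operators on $C^k$ spaces. Second, a Baire argument replaces the uniform bounds on right translations and the estimates for jet composition and evaluation. Third, continuity of the group operations is checked only at the identity, for multiplication and inversion at once.
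\end{remark}

\section{Strong Riemannian metrics on half-Lie groups}\label{sec:riemann}

This section applies the results above and is not used in their proofs. A smooth Riemannian metric $g$ is \emph{strong} if it induces the topology of each tangent space. The model space is then a Hilbert space. This remains true for the Mackey complete model spaces allowed in \cite{BHM}, since a Mackey complete normed space is complete.

We use the following textbook facts on strong metrics \cite{Klingenberg,Lang}. On a connected manifold, the geodesic distance $d$ is a metric inducing the manifold topology. Geodesics have constant speed and solve a smooth second order equation. The map $\exp$ is smooth on its open domain, and each $\exp_x$ is a local diffeomorphism at $0$. An $H^1$ path of least energy among those with the same endpoints is a geodesic of minimal length.

\begin{definition}[Right-trivialized velocities]
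For $v\in T_xG$ let $\theta(v)=vx^{-1}\in T_eG$. For $x\in G$ let
\[
\mathcal A_x=\{\theta\circ\dot\gamma:\gamma\in H^1([0,1],G),\ \gamma(0)=e,\ \gamma(1)=x\}.
\]
\end{definition}

We will see that $\mathcal A_x\subseteq L^2([0,1],T_eG)$. In \cite{BHM}, the existence of minimizers is proven assuming $L^2$-regularity, i.e., unique solvability of $\theta\circ\dot\gamma=\xi$, $\gamma(0)=e$, for all $\xi\in L^2$. In that case $\mathcal A_x$ is the set of the same name in \cite[Theorem~7.7]{BHM}. Thus (a)--(c) below contain items (a)--(e) of that theorem.

\begin{theorem}[Hopf--Rinow]\label{thm:HR}
Let $g$ be a right-invariant strong Riemannian metric on a connected half-Lie group $G$. Then:
\begin{enumerate}[(a)]
\item The metric space $(G,d)$ is complete.
\item All geodesics extend to $\mathbb R$; that is, $\exp$ is defined on all of $TG$.
\item If every $\mathcal A_x$ is weakly closed in $L^2([0,1],T_eG)$, then any two points of $G$ are joined by a geodesic of minimal length.
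\item For every $k$, the weak Riemannian manifold $(G^{(k)},g)$ is geodesically complete. Its open subset $G^k$ is geodesically complete if and only if it is closed in $G^{(k)}$.
\end{enumerate}
\end{theorem}

The argument for (b) is that of \cite{GR}, as recalled in \cite{BHM}. Part (c) is the direct method, as in \cite{BV,BHM}, and (d) exploits equivariance in the manner of \cite{EM,BHM}.

\begin{proof}
\begin{enumerate}[(a),wide]
\item In a chart centered at $e$, choose a closed ball of radius $\rho$ on which the chart norm of tangent vectors is at most twice their $g$-norm. Let $(x_n)$ be a Cauchy sequence. After passing to a subsequence and translating on the right, we have $x_1=e$ and $\sum d(x_n,x_{n+1})<\rho/2$. Join consecutive terms by paths of total length less than $\rho/2$. These cannot leave the ball, so $\sum\|x_{n+1}-x_n\|<\rho$ in the chart, and the sequence converges.

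\item Choose $\varepsilon>0$ such that $\exp_e$ maps the open $\varepsilon$-ball diffeomorphically onto an open set. By invariance, so does every $\exp_x$. Hence a unit speed geodesic can be prolonged by $\varepsilon/2$ from each of its points.

\item On $V=\{v:\|v\|_g<\varepsilon\}$, the map $(\pi,\exp)$ is injective with invertible derivative. So $\exp|_V$ is a right-invariant local addition, and every $R_X$ is continuous by Theorem~\ref{thm:main}(b) with $k=0$. The identity
\[
\|\theta(v)-X\|_g=\|v-R_X(\pi v)\|_g
\]
now shows that $\theta$ is continuous. Thus $\theta\circ\dot\gamma$ is strongly measurable, and its squared $L^2$ norm is the energy of $\gamma$. Being a nonempty weakly closed subset of a Hilbert space, $\mathcal A_x$ has an element of least norm. The corresponding path is a minimizing geodesic from $e$ to $x$, and right translation gives all other pairs of points.

\item By Proposition~\ref{prop:points}, $\exp|_V$ restricts to a local addition on $G^{(k)}$. Moreover, by \eqref{eq:natural}, $\exp$ maps all of $T(G^{(k)})$ to $G^{(k)}$, and does so smoothly, as a restriction of $J\exp$. For a smooth curve $\gamma$ in $G^{(k)}$, the covariant acceleration in $G$,
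\[
\nabla_{\partial_t}\dot\gamma(t)=\partial_s^2\big|_{s=t}\exp_{\gamma(t)}^{-1}\gamma(s),
\]
is therefore a smooth field tangent to $G^{(k)}$. By the first variation formula, $\gamma$ is critical for the energy in $G^{(k)}$ exactly when this field vanishes. So the maximal geodesics of $G^{(k)}$ are the curves $\mathbb R\ni t\mapsto\exp(tv)$ with $v\in T(G^{(k)})$.

The proof of Theorem~\ref{thm:main} shows that $G^k$ is open in $G^{(k)}$. If it is also closed, geodesics cannot leave it. Conversely, for each $x$ in its closure there is an $a\in G^k$ with $(a,x)\in W$. Then $x=\exp(v)$ for some $v\in T_aG^k$, so $x\in G^k$ if $G^k$ is geodesically complete.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}[Geodesics in $G^k$]\label{rem:gap}
Geodesic completeness of $G^k$ is asserted without a closedness condition in \cite[Theorem~7.7]{BHM}. It is deduced from \cite[Theorem~7.5]{BHM}, whose proof uses $\mu_{\exp(-tv)}$ as the inverse of $\mu_{\exp(tv)}$. These maps need not be inverse to each other. For example, the hyperbolic metric on the upper half-plane is right-invariant for the product $(b,a)(b',a')=(a'b+b',aa')$, and the geodesic $\gamma(t)=(\tanh t,1/\cosh t)$ has $\gamma(t)\gamma(-t)\neq e$ for $t\neq0$.

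We do not know whether $G^k$ is always closed in $G^{(k)}$. It is closed whenever $G^k=G^{(k)}$; whether this equality always holds is asked after Definition~3.1 in \cite{BHM}. The issue affects neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:HR}(a)--(c).
\end{remark}

\section{Auxiliary results on jet manifolds}\label{sec:jets}

This section contains only standard consequences of the chain rule; compare \cite[Chapter~VIII]{KMS} for finite dimensions. Fix $k\in\mathbb N$ and a chart of $G$ around $e$ with values in $T_eG$. For a manifold $M$, let $JM$ be the set of $k$-jets $j^k_eh$ of $M$-valued $C^k$ maps $h$ defined near $e\in G$. The \emph{target} of $j^k_eh$ is $h(e)$. If $M$ is open in a Banach space $F$, then
\[
JM=M\times\prod_{i=1}^kL^i_{\mathrm{sym}}(T_eG;F),\qquad
j^k_eh=\big(h(e),dh(e),\dots,d^kh(e)\big).
\]
For $C^k$ maps between open subsets of Banach spaces and $1\le i\le k$, the chain rule has the form
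\begin{equation}\label{eq:chain}
d^i(f\circ h)(y)=df(h(y))\,d^ih(y)
+\sum_{p=2}^iQ_{i,p}\big(d^pf(h(y));\,dh(y),\dots,d^{i-1}h(y)\big),
\end{equation}
where the $Q_{i,p}$ are continuous polynomial maps, independent of $f$ and $h$ and linear in their first argument.

\begin{lemma}[The jet functor]\label{lem:jets}
The charts of $M$ make $JM$ a Banach manifold with smooth target map $JM\to M$. Moreover:
\begin{enumerate}[(a)]
\item A $C^{k+\ell}$ map $f:M\to M'$, $0\le\ell\le\infty$, induces a $C^\ell$ map $Jf:j^k_eh\mapsto j^k_e(f\circ h)$. The functor $J$ preserves products and open inclusions.
\item A $C^k$ map $\kappa:G\to G$ fixing $e$ induces a smooth map $\kappa^*:j^k_eh\mapsto j^k_e(h\circ\kappa)$ of $JM$.
\item The rule $\partial_t|_0\,j^k_eh_t\mapsto j^k_e(\partial_t|_0h_t)$, for smooth families $h_t$, identifies $TJM$ with $JTM$.
\item If $\tau$ is a local addition on $M$, then $J\tau$ is a local addition on $JM$. If $B:TM\to TM$ is given by $B(v)=\partial_t|_0\tau(tv)$, then $\partial_t|_0J\tau(t\sigma)=JB(\sigma)$ for all $\sigma\in JTM$.
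\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, $Jf$ is, in charts, a continuous polynomial in the jet and in the $C^\ell$ functions $f(m),\dots,d^kf(m)$ of its target $m$. This gives (a) and, applied to chart changes, the manifold structure. The same formula shows that $\kappa^*$ is bounded linear in charts, which is (b).

For $M$ open in $F$, both spaces in (c) equal $JM\times JF$, and the rule is the identity because partial derivatives commute. Every tangent vector comes from a polynomial family $h_t$, and the rule does not refer to a chart, so (c) follows.

Under this identification, the projection and the zero section of $TJM$ are obtained by applying $J$ to those of $TM$. Hence $J\tau$ is the identity on the zero section, and $(\pi,J\tau)=J\Phi$ is a diffeomorphism from $JV$ onto the open set $JW\subseteq JM\times JM$. For the last formula, write $\sigma=j^k_eh$ with $h$ smooth and apply (c) to $h_t=\tau\circ(th)$.
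\end{proof}

\section{Auxiliary results on orbit maps}\label{sec:orbits}

Let $M$ be a $G$-manifold. Since $o_m\circ\mu^y=r^y\circ o_m$, an orbit map is $C^k$ as soon as it is $C^k$ near $e$. An equivariant $C^k$ map $f:M\to M'$ satisfies $o_{f(m)}=f\circ o_m$, and therefore
\begin{equation}\label{eq:natural}
f\big(M^{(k)}\big)\subseteq M'^{(k)},\qquad j\circ f=Jf\circ j\quad\text{on }M^{(k)}.
\end{equation}

Fix $m\in M^{(k)}$ and put $E_m=T_mM\cap(TM)^{(k)}$. Choose a chart of $M$ around $m$ with values in $F$. Let $U$ be an open neighborhood of $e$, inside the chart of $G$, which $o_m$ maps into the chart of $M$. For $v\in T_mM$ we then have
\[
o_v|_U=(o_m,\hat v),\qquad\hat v:U\to F,
\]
and $\hat v(y)$ is bounded linear in $v$ for each $y$. Thus $E_m$ is the linear space of all $v$ for which $\hat v$ is $C^k$ near $e$. For $v\in E_m$ and $y\in U$ we set
\[
|v|_y=\sum_{i=0}^k\|d^i\hat v(y)\|.
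\]
In particular, $|v|_e$ is the norm of $j(v)$ in the Banach space $T_{j(m)}JM=JF$.

The next lemma is the only analytic step. Its proof imitates that of the uniform boundedness principle, with Baire's theorem applied in the group.

\begin{lemma}[Uniform boundedness]\label{lem:baire}
There are an open neighborhood $U_0\subseteq U$ of $e$ and a constant $C$ such that
\[
|v|_y\le C\,|v|_e\qquad\text{for all }v\in E_m,\ y\in U_0.
\]
Consequently, $j(E_m)$ is a closed linear subspace of $T_{j(m)}JM$.
\end{lemma}

\begin{proof}
Let $a,b\in U$ and $c=a^{-1}b$. For $y$ near $a$, the identity $v(yc)=(vy)c$ reads
\[
\hat v(yc)=dr^c(o_m(y))\,\hat v(y).
\]
The maps $dr^c\circ o_m$ and $(\mu^c)^{-1}$ are $C^k$ and do not depend on $v$. By continuity, their derivatives up to order $k$ are bounded near $a$ and $b$, respectively. The product and chain rules therefore give a constant $C_{a,b}$ and a neighborhood of $a$, both independent of $v$, such that
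\begin{equation}\label{eq:transport}
|v|_{yc}\le C_{a,b}\,|v|_y\qquad\text{for all $y$ in this neighborhood.}
\end{equation}

Now consider
\[
N(y)=\sup\{|v|_y:v\in E_m,\ |v|_e\le1\},\qquad y\in U.
\]
This function is finite everywhere, by \eqref{eq:transport} with $y=a=e$. It is lower semicontinuous, being a supremum of continuous functions. By Baire's theorem, one of the closed sets $\{N\le n\}$, $n\in\mathbb N$, has an interior point $a$. Applying \eqref{eq:transport} with this $a$ and with $b=e$ shows that $N$ is bounded near $e$. This is the first assertion.

If $(j(v_n))$ is a Cauchy sequence in $j(E_m)$, then $v_n$ converges to some $v\in T_mM$, and so $\hat v_n\to\hat v$ pointwise. By the first assertion, the $\hat v_n$ and their derivatives up to order $k$ converge uniformly on $U_0$. Hence $\hat v$ is $C^k$ on $U_0$, so that $v\in E_m$, and $j(v_n)\to j(v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:points}]
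The map $\Phi:V\to W$ is an equivariant diffeomorphism. Applying \eqref{eq:natural} to $\Phi$ and to $\Phi^{-1}$, we see that the diffeomorphism $J\Phi$ restricts to a bijection
\begin{equation}\label{eq:bijection}
JV\cap j\big((TM)^{(k)}\big)\longrightarrow JW\cap\big(j(M^{(k)})\times j(M^{(k)})\big).
\end{equation}
Let $m\in M^{(k)}$, and consider the chart of $JM$ around $j(m)$ given by the local addition $J\tau$. Taking the fiber over $j(m)$ in \eqref{eq:bijection} shows that, in this chart, $j(M^{(k)})$ corresponds to the linear subspace $j(E_m)$. This subspace is closed by Lemma~\ref{lem:baire}. So $j(M^{(k)})$ is a submanifold.

By Lemma~\ref{lem:jets}(d), its tangent space at $j(m)$ is $JB(j(E_m))$. The map $B$ is a smooth vector bundle automorphism of $TM$ over the identity, because $\tau$ is a local diffeomorphism on each fiber. It is equivariant because $\tau$ is. Hence \eqref{eq:natural}, applied to $B$ and $B^{-1}$, gives $JB(j(E_m))=j(E_m)$. The tangent bundle of $j(M^{(k)})$ is therefore $j((TM)^{(k)})$.

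It follows that \eqref{eq:bijection} is a bijection between open subsets of submanifolds. It and its inverse are restrictions of smooth maps, so $\tau$ restricts to a local addition on $M^{(k)}$. Finally, the inclusion $M^{(k)}\to M$ is the restriction of the target map $JM\to M$, whose tangent map is the target map $JTM\to TM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:points} to $M=G$.

\emph{Manifold structure.} For $k=0$ we have $G^0=G^{(0)}=JG=G$. Let $k\ge1$ and $x\in G^{(k)}$. If $T_e\mu_x$ is invertible, then so is every $T_y\mu_x$, since $\mu_x$ commutes with right translations. As $\mu_x$ is bijective, the inverse function theorem shows that $x\in G^k$ if and only if $T_e\mu_x$ is invertible. This is an open condition on $j(x)$, so $G^k$ is open in $G^{(k)}$. The proposition now gives (b) and (c). It also shows that $\tau$ is a local addition on $G^k$, with the open domain $\Phi^{-1}(W\cap(G^k\times G^k))$.

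\emph{Translations.} Let $a\in G^k$. The conjugation $\kappa_a=\mu^{a^{-1}}\circ\mu_a$ is $C^k$ and fixes $e$. For $x\in G^k$ we have $\mu_{ax}=\mu_a\circ\mu_x$ and $\mu_{xa}=\mu^a\circ\mu_x\circ\kappa_a$, whence
\[
j(ax)=J\mu_a\big(j(x)\big),\qquad j(xa)=J\mu^a\big(\kappa_a^*\,j(x)\big).
\]
By Lemma~\ref{lem:jets}(a),(b), right translation by $a$ is smooth on $G^k$. Left translation by $a$ is continuous, and it is $C^\ell$ if $a\in G^{k+\ell}$. The same holds for $a^{-1}$, which proves (d). The right translations of $G^k$ and their tangent maps are restrictions of those of $G$. So the local addition on $G^k$ is right-invariant, which completes (e).

\emph{Continuity of the group operations.} As all translations are continuous, (a) follows once $(x,y)\mapsto x^{-1}y$ is continuous at $(e,e)$. Manifolds are first countable, so let $x_n,y_n\to e$ in $G^k$ and put $z_n=x_n^{-1}y_n$. Then $z_n\to e$ in $G$, and it remains to prove that the derivatives of $\mu_{z_n}$ at $e$ of orders $1,\dots,k$ tend to those of the identity. We work in the chart around $e$, with $n$ large.

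The chart of $G^k$ given by $\tau$ allows us to write $x_n=\tau(X_n)$ with $X_n\in E_e$ and $|X_n|_e\to0$. By Lemma~\ref{lem:baire}, also $|X_n|_{z_n}\to0$. Since $\mu_{x_n}(y)=\tau(y,\hat X_n(y))$ and $\tau(y,0)=y$, the chain rule yields
\[
d\mu_{x_n}(z_n)\to\Id,\qquad d^p\mu_{x_n}(z_n)\to0\quad(2\le p\le k).
\]
Now apply \eqref{eq:chain} to $\mu_{y_n}=\mu_{x_n}\circ\mu_{z_n}$ at $e$, and argue by induction on $i=1,\dots,k$. If the derivatives of $\mu_{z_n}$ at $e$ of order less than $i$ converge, then the sum over $p$ tends to zero, and so
\[
d^i\mu_{z_n}(e)=d\mu_{x_n}(z_n)^{-1}\big(d^i\mu_{y_n}(e)+o(1)\big)\longrightarrow d^i\mu_e(e).
\]
Thus $j(z_n)\to j(e)$, that is, $z_n\to e$ in $G^k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

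\bibitem{Atkin} C.~J. Atkin, \emph{The Hopf--Rinow theorem is false in infinite dimensions}, Bull. London Math. Soc. \textbf{7} (1975), 261--266.

\bibitem{BHM} M.~Bauer, P.~Harms, and P.~W. Michor, \emph{Regularity and completeness of half-Lie groups}, J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1587; arXiv:2302.01631.

\bibitem{BM} M.~Bauer and L.~Maier, \emph{On periodic geodesics of half-Lie groups}, arXiv:2606.26843.

\bibitem{BV} M.~Bruveris and F.-X. Vialard, \emph{On completeness of groups of diffeomorphisms}, J. Eur. Math. Soc. \textbf{19} (2017), 1507--1544.

\bibitem{EM} D.~G. Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970), 102--163.

\bibitem{GR} F.~Gay-Balmaz and T.~S. Ratiu, \emph{The geometry of the universal Teichm\"uller space and the Euler--Weil--Petersson equation}, Adv. Math. \textbf{279} (2015), 717--778.

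\bibitem{Klingenberg} W.~Klingenberg, \emph{Riemannian Geometry}, 2nd ed., de Gruyter, 1995.

\bibitem{Kobayashi} S.~Kobayashi, \emph{Fixed points of isometries}, Nagoya Math. J. \textbf{13} (1958), 63--68.

\bibitem{KMS} I.~Kol\'a\v r, P.~W. Michor, and J.~Slov\'ak, \emph{Natural Operations in Differential Geometry}, Springer, 1993.

\bibitem{KMR} A.~Kriegl, P.~W. Michor, and A.~Rainer, \emph{An exotic zoo of diffeomorphism groups on $\mathbb R^n$}, Ann. Global Anal. Geom. \textbf{47} (2015), 179--222.

\bibitem{Lang} S.~Lang, \emph{Fundamentals of Differential Geometry}, Springer, 1999.

\bibitem{MR} L.~Maier and F.~Ruscelli, \emph{The Hopf--Rinow theorem and Ma\~n\'e's critical value for magnetic geodesics on half Lie-groups}, arXiv:2510.19323.

\bibitem{MN} T.~Marquis and K.-H. Neeb, \emph{Half-Lie groups}, Transform. Groups \textbf{23} (2018), 801--840.

\bibitem{Neeb} K.-H. Neeb, \emph{On differentiable vectors for representations of infinite dimensional Lie groups}, J. Funct. Anal. \textbf{259} (2010), 2814--2855.

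\bibitem{PT} T.~Pierron and A.~Trouv\'e, \emph{The graded group action framework for sub-Riemannian orbit models in shape spaces}, arXiv:2406.16930.

\end{thebibliography}

\end{document}
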